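# A short proof that majority dynamics does not percolate at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Baldasso proved that majority dynamics on $\mathbb Z^2$, observed at any fixed time, has no infinite open cluster at the critical initial density. We give a short self-contained proof. It uses no Russo–Seymour–Welsh theorem, no uniqueness of the infinite cluster, no circuit estimates in annuli and no multiscale renormalisation. We build a long crossing while pretending that ten boxes of fixed size are open, and then remove this assumption by a union bound over translations.

## 1. Introduction

Each site of $\mathbb Z^2$ is open (state 1) or closed (state 0). Under $\mathbb P_p$, the sites are initially open independently with probability $p$. In *majority dynamics*, a site changes state at rate one whenever at least three of its four neighbours disagree with it. Let $\eta_t$ be the configuration at time $t$. It *percolates* if it has an infinite nearest-neighbour cluster of open sites. Set
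$$p_c(t)=\inf\{p\in[0,1]:\mathbb P_p(\eta_t\text{ percolates})>0\}.$$

**Theorem** (Amir–Baldasso [1]). *The set*
$$\mathscr P=\{(p,t):\mathbb P_p(\eta_t\text{ percolates})>0\}$$
*is open in $[0,1]\times[0,\infty)$. Consequently, for every $t\ge0$,*
$$\mathbb P_{p_c(t)}(\eta_t\text{ percolates})=0.$$

The last statement is the main result of [1], its Theorem 1.1. At $t=0$ it is Russo's theorem for Bernoulli site percolation [13].

### Previous proofs

The proof in [1] has five steps.

1. Percolation gives a uniform lower bound on the probability of crossing a square.
2. A Russo–Seymour–Welsh (RSW) theorem extends this bound to long rectangles. For its proof the reader is referred to the method of Tassion [14].
3. RSW and a decoupling inequality give open circuits in wide annuli with high probability.
4. Gluing paths with these circuits shows that squares, and then long rectangles, are crossed with high probability.
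5. A multiscale induction shows that one sufficiently likely crossing forces percolation.

The shortest treatment I know is Baldasso's 2026 note [3], written under abstract hypotheses that majority dynamics satisfies. It follows the same outline. Step 2 and the second half of step 4 are supplied by the general RSW theorem of Köhler-Schindler and Tassion [10], which has a substantial multiscale proof of its own. That theorem is also used for related spin systems in [2].

For Bernoulli percolation on slabs, Duminil-Copin, Sidoravicius and Tassion [5] avoid RSW, but they start from uniqueness of the infinite cluster. For majority dynamics, uniqueness is a further theorem; in [1] it is taken from Gandolfi, Keane and Russo [6].

### What is new

All these arguments face the same obstacle. A large box sends out open paths in several directions with high probability, but these paths need not be connected to each other. In [1, 3] they are joined by RSW circuits, and in [5] by uniqueness.

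The new step here, Lemma 2, shows that neither is needed. We may assume that the boxes involved are entirely open. This has a tiny probability $\rho$, but $\rho$ does not depend on the scale of the crossing, so there is room for many more than $1/\rho$ attempts. By Harris's inequality, the error in each attempt also carries a factor $\rho$, and a union bound suffices.

We also replace step 5 by a single Peierls count, using the dynamics with closed boundary conditions.

The other ideas are borrowed. The geometry of Lemma 1 (a threshold landing height, a comparison of two scales, and three paths) is a streamlined form of [5, §2.1]; see also [14]. It is proved in full below. Fully open boxes appear as "seeds" in [4, 7], where they are found by an exploration process. The block argument and the facts in Section 2 are standard.

### Tools

Apart from the construction of the process, we use only the following textbook facts.

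* **Zero–one law.** A translation-invariant event of an i.i.d. field has probability 0 or 1.
* **Harris's inequality.** Bounded increasing functions of independent bits are nonnegatively correlated [8]. So are two bounded functions of a Poisson process that both increase when points are added in a given region, and both decrease when points are added outside it [11, Theorem 20.4].
* **Planarity** (see [9, Chapter 2]). Two paths in a rectangle share a site if their endpoints alternate, weakly, around its boundary. A finite cluster of sites of one type is surrounded by a $*$-circuit of sites of the other type. Here a $*$-circuit is a self-avoiding cycle in which diagonal steps are allowed.

Paths are nearest-neighbour paths, intervals are intervals of integers, and $B_n=[-n,n]^2$.

## 2. Four properties of the dynamics

Give each site two independent rate-one Poisson clocks. When its *up-clock* rings, the site becomes open if at least three neighbours are open. When its *down-clock* rings, it becomes closed if at least three neighbours are closed. This gives the required flip rates.

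Fix $t$. For finite $\Lambda\subset\mathbb Z^2$, let $\eta^\Lambda$ be the configuration at time $t$ when all sites outside $\Lambda$ are held closed throughout. It depends only on the initial states and clocks in $\Lambda$. Every update preserves the pointwise order of configurations, so $\eta^\Lambda$ increases with $\Lambda$. Its limit as $\Lambda\uparrow\mathbb Z^2$ is $\eta:=\eta_t$, as in the usual construction of the infinite system [12].

**(A) Symmetry.** The law of $\eta$ is invariant under the symmetries of $\mathbb Z^2$, and $\eta$ percolates with probability 0 or 1. This holds because $\eta$ is an equivariant function of i.i.d. data.

**(B) Positive correlation.** Call an event *increasing* if it is preserved by opening sites at time 0, adding up-rings and deleting down-rings. Each of these operations can only increase $\eta$. Hence the existence of a path of a prescribed kind that is open in $\eta$ is an increasing event.

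Increasing events are nonnegatively correlated, and so are their complements. To see this, apply Harris's inequality first to the clocks, given the initial states, and then to the initial states.

**(C) Open boxes stay open.** If $m\ge1$, a translate of $B_m$ that is open at time 0 stays open, because each of its sites has at least two neighbours in it.

**(D) Locality.** We have $\eta^\Lambda\le\eta$. If $n\ge1$ and $x+B_n\subset\Lambda$, then
$$\mathbb P_p\big(\eta^\Lambda(x)\ne\eta(x)\big)\le(8t)^n/n!.$$

Indeed, compare the dynamics in $\Lambda$ with that in any larger set. A site of $\Lambda$ can first differ between the two only at one of its rings, and only if a neighbour differed earlier. Tracing a difference back from $x$ gives a self-avoiding path $x=x_1,\dots,x_n$ with rings at times $t\ge t_1>\dots>t_n>0$. The expected number of such sequences is at most $4^n(2t)^n/n!$.

## 3. Linking two boxes

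In this section and the next, fix $(p,t)\in\mathscr P$ and $\delta\in(0,1)$, and write $\mathbb P=\mathbb P_p$. Note that $p>0$, since the all-closed configuration never changes. "Open" refers to $\eta$ unless stated otherwise.

By (A), we can fix $m\ge1$ such that the box $S=B_m$ satisfies
$$\mathbb P(S\text{ meets no infinite open cluster})\le\delta^{24}.\tag{1}$$

For $n>m$, let $T_n$ be the strip $\mathbb Z\times[-3n,3n]$. Call two sites $u,v$ *$n$-linked* if some path from $u$ to $v$ in $T_n$ is open outside $(u+S)\cup(v+S)$. This is an increasing event.

**Lemma 1.** *For infinitely many $n$ there is an integer $y$ such that $0$ and $(n,y)$ are $n$-linked with probability at least $1-3\delta$.*

*Proof.* For an interval $I$, let $q_n I$ be the probability that there is **no** path in $B_n$ from $0$ to $\{n\}\times I$ that is open outside $S$. Thus $q_n\emptyset=1$, and by (B),
$$q_n I\cdot q_n I'\le q_n(I\cup I').\tag{2}$$
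The boundary of $B_n$ is the union of eight symmetric copies of $\{n\}\times[0,n]$. If $S$ meets an infinite open cluster, at least one copy is reached by such a path. So (A), (B) and (1) give $q_n[0,n]^8\le\delta^{24}$, that is, $q_n[0,n]\le\delta^3$.

Let $a_n\in[0,n]$ be the least integer with $q_n[0,a_n]\le\delta^2$. Then $q_n[0,a_n-1]>\delta^2$, so (2) gives
$$q_n[a_n,n]\le\delta.\tag{3}$$

There are infinitely many $n$ with $a_{2n}\le3a_n$. Otherwise $a_{2n}\ge 3a_n+1$ for all $n$ from some $n_0$ on. This would give $3^{k-1}\le a_{2^kn_0}\le2^kn_0$ for all $k\ge1$, which is absurd.

Take such an $n$ and put $a=a_n$. By (2),
$$q_{2n}[0,2a]\cdot q_{2n}[a,3a]\le q_{2n}[0,3a]\le\delta^2.$$
Hence, for $y=a$ or for $y=2a$,
$$q_{2n}[y-a,y+a]\le\delta.\tag{4}$$

Put $v=(n,y)$. By (3), (4) and symmetry, with probability at least $1-3\delta$ there are three paths ending on the line $\{2n\}\times\mathbb Z$:

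* a path $\pi$ from $0$ in $B_{2n}$, open outside $S$, ending at a height in $[y-a,y+a]$;
* a path $\gamma^+$ from $v$ in $v+B_n$, open outside $v+S$, ending at height at least $y+a$;
* a path $\gamma^-$ from $v$ in $v+B_n$, open outside $v+S$, ending at height at most $y-a$.

```
                    ┌─────── γ+ ────────┤  height ≥ y+a
                  [v+S]         ┌───────┤  height in [y-a, y+a]
                    └─── γ- ────┼───────┤  height ≤ y-a
[S]───────── π ─────────────────┘       │
```

Since $0\le y\le2n$, the path $\gamma^-\cup\gamma^+$ lies in the rectangle $Q=[0,2n]\times[-3n,3n]$, with both ends on its right side. After its last visit to $\{0\}\times\mathbb Z$, the path $\pi$ crosses $Q$ from left to right, and it ends weakly between those two ends. By planarity, $\pi$ meets $\gamma^-\cup\gamma^+$. All three paths lie in $T_n$, so $0$ and $v$ are $n$-linked. ∎

## 4. From links to open crossings

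Let $H_n$ be the event that an open path crosses $R_n=[-4n,4n]\times[-3n,3n]$ from left to right.

**Lemma 2.** *For infinitely many $n$, we have $\mathbb P(H_n^c)\le55\sqrt\delta$. As $\delta$ is arbitrary, $\liminf_n\mathbb P(H_n^c)=0$.*

*Proof.* Put $w=2m+1$ and $\rho=p^{10w^2}\in(0,1]$. Choose an integer $J$ with
$$\delta^{-1/2}\le J\rho\le2\delta^{-1/2}.$$
These numbers do not depend on $n$. Now take any $n\ge Jw$ given by Lemma 1, with its $y$.

For $-5\le i\le4$, let $z_i=(in,0)$ if $i$ is even and $z_i=(in,y)$ if $i$ is odd. Define two increasing events:

* $L$: each of the nine pairs $z_i,z_{i+1}$ is $n$-linked;
* $G$: the ten boxes $z_i+S$ are open at time 0.

Each pair is the image of $\{0,(n,y)\}$ under a horizontal translation or a reflection in a vertical line. These maps preserve $T_n$, so $\mathbb P(L^c)\le27\delta$. On $G\cap L$ the ten boxes are still open at time $t$, by (C). Hence an open path in $T_n$ joins $z_{-5}$ to $z_4$.

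For $0\le j<J$, let $G_j$ and $L_j$ be the translates of $G$ and $L$ by $(jw,0)$. The choice $n\ge Jw$ has two consequences.

* The $10J$ boxes involved are disjoint. So the events $G_j$ are independent, each with probability $\rho$.
* On $G_j\cap L_j$, an open path in $T_n$ runs from abscissa $-5n+jw\le-4n$ to abscissa $4n+jw\ge4n$. So $G_j\cap L_j\subset H_n$.

By (B), $\mathbb P(G_j\cap L_j^c)\le\mathbb P(G_j)\,\mathbb P(L_j^c)\le27\delta\rho$. Therefore
$$\mathbb P(H_n^c)\le\mathbb P\Big(\bigcap_{j}G_j^c\Big)+\sum_j\mathbb P(G_j\cap L_j^c)\le e^{-J\rho}+27\delta J\rho\le\sqrt\delta+54\sqrt\delta,$$
where the last step uses $e^{-s}\le1/s$. ∎

## 5. Proof of the theorem

Let $R_n'=[-3n,3n]\times[-4n,4n]$. For any parameters $(p,t)$ and any $n\ge1$, call $z\in\mathbb Z^2$ *good* if the configuration $\eta^{nz+B_{5n}}$ contains both

* an open left–right crossing of $nz+R_n$, and
* an open top–bottom crossing of $nz+R_n'$.

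Otherwise call $z$ *bad*. The probability $\beta_n(p,t)$ of being bad does not depend on $z$. It is continuous in $(p,t)$, since it is a time-$t$ probability for a finite Markov chain whose initial law is polynomial in $p$.

**Claim.** *There is an absolute constant $\varepsilon>0$ such that $(p,t)\in\mathscr P$ if and only if $\beta_n(p,t)<\varepsilon$ for some $n$.*

*If.* The crossings belonging to good sites are open in $\eta$, because $\eta^\Lambda\le\eta$. The two crossings of a good site meet. If $z$ and $z+(1,0)$ are good, then the horizontal crossing of the first meets the vertical crossing of the second, since both cross $nz+([-2n,4n]\times[-3n,3n])$. Vertical neighbours are treated symmetrically. Thus an infinite cluster of good sites gives an infinite open cluster in $\eta$.

Write $\beta=\beta_n(p,t)$. Within one coset of $11\mathbb Z^2$, the boxes $nz+B_{5n}$ are disjoint, so the sites are bad independently. There are 121 cosets, so any $\ell$ distinct sites are all bad with probability at most $\beta^{\ell/121}$.

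If the origin is not in an infinite good cluster, then it is bad or it is surrounded by a bad $*$-circuit. There are at most $\ell\,8^\ell$ $*$-circuits of length $\ell$ around the origin, because each contains a site of $[1,\ell]\times\{0\}$. So this event has probability at most
$$\beta+\sum_{\ell\ge4}\ell\,8^\ell\beta^{\ell/121}.$$
This is less than 1 whenever $\beta$ is below a suitable absolute constant $\varepsilon$.

*Only if.* Both $R_n$ and $R_n'$ lie in $B_{4n}$. By (A) and (D),
$$\beta_n(p,t)\le2\,\mathbb P_p(H_n^c)+(8n+1)^2\,\frac{(8t)^n}{n!}.$$
If $(p,t)\in\mathscr P$, Lemma 2 shows that the right side is less than $\varepsilon$ for some $n$. This proves the claim.

It follows that $\mathscr P=\bigcup_n\{\beta_n<\varepsilon\}$ is open. For fixed $t$, the set $\{p:(p,t)\in\mathscr P\}$ is therefore open in $[0,1]$. It contains 1 but not 0, so it does not contain its infimum $p_c(t)$. ∎
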